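# Krylov's estimate with common noise and propagation of chaos for rough McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Krylov's estimate for empirical measures and conditional laws under common noise, uniformly in the number of particles. Every mean-field limit point of a uniformly elliptic system with bounded coefficients therefore has a density in $L^{1+1/d}$ at almost every time, with no continuity assumption. We deduce existence and mean-field limits for common-noise McKean–Vlasov equations with measurable coefficients. We prove pathwise uniqueness of the measure flow and propagation of chaos when both diffusion coefficients are Hölder in space and Lipschitz in the law. We also show that square-Dini continuity is the exact threshold for a density at every fixed time.

## 1. Introduction

Consider $n$ particles in $\mathbb R^d$, for $t\in[0,T]$:
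$$dX^i_t=b^i_t\,dt+\sigma^i_t\,dB^i_t+\bar\sigma^i_t\,dZ_t,\qquad \mu^n_t=\frac1n\sum_i\delta_{X^i_t}.\tag{1.1}$$
Here $B^1,\dots,B^n$ and $Z$ are independent Brownian motions, of dimensions $d$ and $m$ respectively. Put $a=\sigma\sigma^\top+\bar\sigma\bar\sigma^\top$. When the coefficients are functions of $(t,X^i_t,\mu^n_t)$, one expects $\mu^n$ to converge to a solution of
$$d\mu_t(\phi)=\mu_t\big(b\cdot\nabla\phi+\tfrac12a:\nabla^2\phi\big)dt+\mu_t(\nabla\phi^\top\bar\sigma)\,dZ_t,\qquad\phi\in C_c^\infty .\tag{1.2}$$
This equation describes the conditional law in the McKean–Vlasov equation
$$dX_t=b\,dt+\sigma\,dB_t+\bar\sigma\,dZ_t,\qquad\mu_t=\mathrm{Law}(X_t\mid\mathcal G_t),\tag{1.3}$$
where the coefficients are evaluated at $(t,X_t,\mu_t)$ and $\mathcal G$ is the common filtration. We ask, for rough coefficients, whether limit points have densities, whether they solve (1.2), and whether the limit is unique.

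### Previous results

**Densities.** Crowell [6] proved that limit points have densities in a Bessel space $H^w_r$, for some $w>0$ and $r>1$, at each fixed time. He assumes that $\sigma,\bar\sigma$ are Hölder in $(x,\mu)$ and that $\bar\sigma$ is Hölder in $t$. For measurable coefficients, Krylov's estimate [13] controls unconditional laws only. Applied to the whole system, its exponent $nd+1$ degenerates as $n\to\infty$. For a single diffusion at a fixed time, a logarithmic modulus of sufficiently high order gives a density [1], while continuity alone does not [10].

**Existence.** Hammersley, Šiška and Szpruch [11] treat continuous coefficients and measurable interactions of integral form. Crowell [7] allows drifts that are only $L^1$-continuous in the density. He needs the Hölder assumptions of [6] and an initial density, and he removes a mollification only after letting $n\to\infty$. Simultaneous ("moderate") limits go back to Oelschläger [18]; see [19] for spatially constant common noise.

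**Uniqueness.** With common noise, uniqueness is known for Lipschitz or smoother coefficients [2, 5, 15, 16]. It is also known for drifts Lipschitz in total variation when $\sigma,\bar\sigma$ do not depend on the law [11]. Law-dependent Hölder diffusion coefficients were treated without common noise in [3, 4]. I know of no corresponding result when the common noise coefficient is only Hölder.

### Setting

All coefficients satisfy
$$|b|,\ |\sigma|,\ |\bar\sigma|\le K,\qquad\sigma\sigma^\top\ge\kappa I,\tag{1.4}$$
with $\kappa>0$ and Frobenius norms. A system (1.1) is *admissible* if its coefficients are progressively measurable, satisfy (1.4), and $E\,m_2(\mu^n_0)\le K^2$, where $m_2(\mu)=\int|x|^2d\mu$. No exchangeability or Markov property is assumed.

For admissible systems, $E\sup_tm_2(\mu_t^n)\le C$ and $E\,W_1(\mu^n_t,\mu^n_s)^4\le C|t-s|^2$. Hence $(\mu^n,Z)$ is tight in $C([0,T];\mathcal P_1\times\mathbb R^m)$, where $(\mathcal P_1,W_1)$ is the Wasserstein space. A *limit point* is a subsequential limit in law.

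A *solution* of (1.2) is a continuous, adapted, probability-valued process on a countably generated filtered space on which $Z$ is a Brownian motion. Its initial value is deterministic with finite second moment.

Throughout, $p=1+1/d$, $\gamma_u$ is the centred Gaussian density of covariance $uI$, and $\xi,\xi'$ are independent standard Gaussian vectors. We write $H(\rho)=\int\rho\log\rho$, with $H=\infty$ for measures without a density. Constants $C$ depend on $d,T,K,\kappa$, and on $\beta$ when it is present.

### Results

Let $h^{n,\delta}_t$ be the histogram equal to $\delta^{-d}\mu^n_t(Q)$ on each cube $Q$ of a grid of side $\delta$.

**Theorem 1 (Krylov's estimate with common noise).** *For every admissible system, $\delta>0$ and $q\ge1$,*
$$\Big\|\int_0^T\|h_t^{n,\delta}\|_p^p\,dt\Big\|_{L^q(P)}\le\frac{C_dK}{\kappa}\big(T+\sqrt{qT}\big)+\frac{T}{\delta n^{1/d}}.$$
*Let $\mu$ be a limit point, or any solution of (1.2) with progressively measurable random coefficients satisfying (1.4). Then $\mu_t$ has a density $\rho_t$ for a.e. $(t,\omega)$, and $\rho$ satisfies the same bound without the last term.*

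By duality, $\int_0^T\mu_t(|f_t|)\,dt\le N(\omega)\|f\|_{L^{d+1}}$ simultaneously for all $f$, with $N^p$ sub-Gaussian. The exponent $d+1$ is Krylov's, but $f$ may now depend on the whole common noise.

Finer regularity is governed by how the coefficients $c^i=(a^i,\bar\sigma^i)$ vary among nearby particles. Define $\rho_t^{n,\delta}=\mu^n_t*\gamma_{\delta^2}$ and
$$\mathcal V_n(u)=E\int_0^T\inf_f\frac1n\sum_i\int|c^i_t-f(y)|^2\gamma_u(y-X^i_t)\,dy\,dt,$$
$$\mathcal O(\rho,r)=\sup_{|z|\le r}\big\|\sqrt{\rho(\cdot+z)}-\sqrt\rho\,\big\|_2^2 .$$
A *modulus* is a continuous, concave, nondecreasing $\psi$ with $\psi(0)=0$. A system *has modulus $\psi$* if $|c^i_t-c^j_t|\le\psi(|X^i_t-X^j_t|)$ for all $i,j,t$. Fix any bandwidths with
$$\delta_n\to0,\qquad n\delta_n^d\to\infty,\tag{1.5}$$
and write $\rho^n=\rho^{n,\delta_n}$.

**Theorem 2 (local law).** *Consider admissible systems.*

*(a) For $0<\delta\le r\le1/2$,*
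$$E\int_0^T\mathcal O(\rho^{n,\delta}_t,r)\,dt\le C\Big[\mathcal V_n(4r^2)+r^2\log\tfrac1r+(n\delta^d)^{-2/(d+2)}\Big].$$

*(b) Suppose that*
$$\lim_{u\to0}\limsup_n\mathcal V_n(u)=0.\tag{V}$$
*Then $E\int_0^T\|\rho^n_t-\rho_t\|_1dt\to0$ in any Skorokhod representation of a convergent subsequence.*

*(c) If the systems have modulus $\psi$, then (V) holds, and limit points satisfy $E\int_0^T\mathcal O(\rho_t,r)dt\le C[\psi(r)^2+r^2\log\frac1r]$ for $r\le 1/2$.*

The range (1.5) is optimal even for independent particles [8]. For $\beta$-Hölder coefficients, (c) gives $\sqrt\rho\in L^2(dt\otimes P;H^s)$ for all $s<\beta$. The exponent $\beta$ cannot be improved. Indeed, for $d=1$, $\bar\sigma=0$ and $b=-\frac12a(x)\operatorname{sgn}x$, the stationary density is proportional to $e^{-|x|}/a(x)$.

**Theorem 3 (fixed times).** *Let $\psi$ be a modulus and $\Sigma=\int_0^1\psi(r)^2\,dr/r$.*

*(a) If $\Sigma<\infty$, every limit point of admissible systems with modulus $\psi$ satisfies $E\,H(\mu_t)\le\frac d2\log\frac1t+C(1+\Sigma)$ for every $t\in(0,T]$.*

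*(b) If $\Sigma=\infty$, then for suitable $K,\kappa$ there are admissible systems on $[0,1]$ with modulus $\psi$ whose limit $\mu_1$ is singular.*

For the nonlinear problem, let $\mathcal D$ be the set of probability densities with finite second moment, with the $L^1$ metric. Put $\mathcal D_M=\{\rho:\|\rho\|_p^p+m_2(\rho)\le M\}$. Let $b,\sigma,\bar\sigma$ be Borel on $[0,T]\times\mathbb R^d\times\mathcal D$ and satisfy (1.4). Solutions of (1.2) are then required to have a density for a.e. $(t,\omega)$. By Theorem 1 this is automatic if the coefficients are defined for all measures. Assume, for all $t$ and $M$:

- **(A1)** The map $\rho\mapsto(b,\sigma,\bar\sigma)(t,\cdot,\rho)$ is continuous from $\mathcal D_M$ to $L^1_{\rm loc}$.
- **(A2)** The set $\{(\sigma,\bar\sigma)(t,\cdot,\rho):\rho\in\mathcal D_M\}$ is relatively compact in $L^1_{\rm loc}$.

These conditions require no continuity in $(t,x)$, and they hold under the assumptions of [7]. We consider two particle systems. In both, $\mu^n_0\to\mu_0$ in probability and $E\,m_2(\mu^n_0)$ is bounded.

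**(P1) The mollified system.** Set
$$(b^i,a^i,\bar\sigma^i)_t=\big[(b,a,\bar\sigma)(t,\cdot,\rho^n_t)*\gamma_{\delta_n^2}\big](X^i_t),\qquad \sigma^i=(a^i-\bar\sigma^i\bar\sigma^{i\top})^{1/2}.$$
By Jensen's inequality this is admissible, with a larger $K$.

**(P2) The unmollified system.** Suppose that each $f\in\{b,\sigma,\bar\sigma\}$ has the form
$$\hat f\Big(t,x,\int k(t,x,y)\mu(dy),\ \mu,\ z\Big),\qquad z=\rho(x).$$
Here $k$ is bounded, Borel and vector valued. The functions $\hat f$ satisfy (1.4), are Borel in $(t,x)$, and are continuous in the other variables, with $\mu\in\mathcal P_1$. Only the drift depends on $z$. Particle $i$ uses $x=X^i_t$, $\mu=\mu^n_t$ and $z=\rho^n_t(X^i_t)$. Without $z$, this is the usual mean-field system. Conditions (A1)–(A2) hold automatically, as we check in Section 4.

**Theorem 4 (measurable coefficients).** *Under (A1)–(A2), equations (1.2) and (1.3) have weak solutions for every $\mu_0$ with finite second moment. The systems (P1) and (P2) satisfy (V), and all their limit points solve (1.2).*

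For $\beta\in(0,1]$ let
$$d_\beta(\mu,\mu')=\sup\big\{\mu(\phi)-\mu'(\phi):|\phi(x)-\phi(y)|\le|x-y|^\beta+|x-y|\big\}.$$
This dominates $W_1$. Consider the following condition, whose second line is required for a.e. $x$:
$$\begin{aligned}|(\sigma,\bar\sigma)(t,x,\rho)-(\sigma,\bar\sigma)(t,x',\rho')|&\le K\big(|x-x'|^\beta+d_\beta(\rho,\rho')\big),\\ |b(t,x,\rho)-b(t,x,\rho')|&\le K\Big(\|\rho-\rho'\|_1+d_\beta(\rho,\rho')+\frac{|\rho(x)-\rho'(x)|}{1+\rho(x)+\rho'(x)}\Big).\end{aligned}\tag{L}$$
It allows drifts $\int k(t,x,y)\mu(dy)$ with $k$ bounded and Borel. It also allows local drifts $\hat b(t,x,\rho(x))$ for which $\hat b$ and the flux $z\hat b$ are uniformly Lipschitz in $z$.

**Theorem 5 (uniqueness and propagation of chaos).** *Under (L), for every $\mu_0$ with finite second moment, (1.2) has a pathwise unique solution $\mu$, and it is adapted to $Z$. For (P1), and for (P2) when the coefficients have that form,*
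$$\sup_{t\le T}W_1(\mu^n_t,\mu_t)+\int_0^T\|\rho^n_t-\rho_t\|_1\,dt\to0\quad\text{in probability},$$
*where $\mu$ is driven by the same $Z$ as the particles.*

Uniqueness can fail for measurable $\sigma$ [17]. It can also fail under Hölder dependence on the law: take $d=1$, $\sigma=1$, $\bar\sigma=0$, $\mu_0=\delta_0$ and $b=1\wedge|\int x\,d\mu|^{1/2}$. Theorem 5 concerns the measure flow, and makes no claim of pathwise uniqueness for a single particle.

### Quoted results

**(K)** [13, Chapter 2]. An Itô process $Y$ in $\mathbb R^N$ with bounded coefficients and uniformly nondegenerate diffusion satisfies $E\int_0^T|f(t,Y_t)|dt\le C\|f\|_{L^{N+1}}$. SDEs with bounded Borel coefficients and uniformly nondegenerate diffusion have weak solutions.

**(S)** [16, Theorem 1.3]. Let $\mu$ solve (1.2) in a filtration $\mathcal G$, with bounded progressive coefficients. On an extension of the space there is a solution $X$ of the SDE with these coefficients, such that $B$ is independent of $\mathcal G_T$ and $\mu_t=\mathrm{Law}(X_t|\mathcal G_T)=\mathrm{Law}(X_t|\mathcal G_t)$. Moreover, $\mathcal F^X_t$ is independent of $\mathcal F^B_T\vee\mathcal G_T$ given $\mathcal F^B_t\vee\mathcal G_t$.

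The statement in [16] has $m=d$ and symmetric $\sigma$. Adding dummy coordinates and rotating $B$ gives our case.

## 2. Proof of Theorem 1

We construct a convex Lipschitz function of the configuration whose Laplacian dominates $\|h\|_p^p$. By convexity, the Itô correction from the common noise has a favourable sign, however rough $\bar\sigma$ is. The function comes from the maximal correlation of optimal transport. A related use of transport, through Brenier maps, appears in Serre's work [20].

Let $U=[-\frac12,\frac12]^d$. For $x\in(\mathbb R^d)^n$ put
$$F(x)=\sup\sum_ix_i\cdot\int_{A_i}y\,dy,$$
the supremum being over Borel partitions $(A_i)$ of $U$ with $|A_i|=1/n$. Then $F$ is convex, and
$$|F(x)-F(x')|\le\frac{\sqrt d}{2n}\sum_i|x_i-x_i'|.\tag{2.1}$$

**Lemma 6.** *Let $N_Q$ be the number of points $x_i$ in the grid cube $Q$, and let $s=4d\delta$. For independent standard Gaussian vectors $\xi_1,\dots,\xi_n$,*
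$$E\,F(x+s\xi)-F(x)\ge\frac\delta4\sum_{Q:N_Q\ge2}(N_Q/n)^p.$$

*Proof.* Fix a partition $(A_i)$. We modify it cube by cube. A point alone in its cube keeps its set, and its expected contribution is unchanged.

Take a cube with $N\ge2$ points, indexed by $\mathcal I$, and let $A=\bigcup_{i\in\mathcal I}A_i$. Let $\bar y$ be a coordinatewise median of $A$. Choose the coordinate $k$ that maximizes $\int_A|y_k-\bar y_k|dy$, and call the maximum $D$. Cut $A$ into slabs $S_1,\dots,S_N$ of measure $1/n$, in increasing order of $y_k$. Put $A_i'=S_j$ when $\xi_{i,k}$ is the $j$-th smallest of $(\xi_{l,k})_{l\in\mathcal I}$.

*The loss.* In $\sum_{i\in\mathcal I}x_i\cdot(\int_{A'_i}y-\int_{A_i}y)$ we may subtract $\bar y$ from $y$, and the centre of $Q$ from each $x_i$. The sum is therefore at most $\delta\int_A|y-\bar y|_1\le d\delta D$ in absolute value.

*The gain.* Let $e_1\le\dots\le e_N$ be the expected order statistics of $N$ standard normal variables. Summing $E|\xi_{i,k}-\xi_{l,k}|=2/\sqrt\pi$ over pairs gives
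$$N(N-1)/\sqrt\pi=\sum_j(2j-N-1)e_j\le(N-1)\sum_j|e_j|.$$
So the function $e(v)=e_{\lceil Nv\rceil}$ on $(0,1)$ has $\int|e|\ge1/\sqrt\pi$. It is nondecreasing and a.e. odd about $1/2$.

Let $\chi$ be the quantile function of $y_k-\bar y_k$ under the uniform law on $A$. It is nondecreasing and changes sign at $1/2$. The other coordinates of the $\xi_i$ are centred and independent of the assignment. Chebyshev's integral inequality on each half of $(0,1)$ gives
$$E\sum_{i\in\mathcal I}s\xi_i\cdot\int_{A_i'}y\,dy=s|A|\int_0^1e\chi\ge s|A|\int_0^1|e|\int_0^1|\chi|\ge\frac{sD}{\sqrt\pi}\ge2d\delta D.$$

The net gain is thus at least $d\delta D$. Finally,
$$dD\ge\int_A|y-\bar y|_\infty dy\ge\int_0^{|A|^{1/d}/2}\big(|A|-(2r)^d\big)dr\ge\tfrac14|A|^p .$$
Sum over the cubes and take the supremum over $(A_i)$. ∎

Let $P_u$ be the heat semigroup on $\mathbb R^{nd}$ and set $G_\varepsilon=s^{-2}\int_\varepsilon^{\varepsilon+s^2}P_uF\,du$. This function is smooth and convex, and it satisfies (2.1). As $\varepsilon\to0$, uniformly in $x$,
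$$\tfrac12\Delta G_\varepsilon=s^{-2}(P_{s^2+\varepsilon}F-P_\varepsilon F)\to s^{-2}(P_{s^2}F-F).$$
The histogram of $x$ satisfies $\|h\|_p^p=\delta^{-1}\sum_Q(N_Q/n)^p$, and cubes with one point contribute at most $\delta^{-1}n^{-1/d}$. Lemma 6 therefore gives
$$\tfrac12\Delta G_\varepsilon\ge\frac{1}{64d^2}\big(\|h\|_p^p-\delta^{-1}n^{-1/d}\big)-o(1).$$

The diffusion matrix of $X=(X^1,\dots,X^n)$ is at least $\kappa I_{nd}$, and $\nabla^2G_\varepsilon\ge0$. By Itô's formula,
$$\kappa\int_0^T\tfrac12\Delta G_\varepsilon(X_t)\,dt\le G_\varepsilon(X_T)-G_\varepsilon(X_0)-\int_0^T\nabla G_\varepsilon(X_t)\cdot dX_t .$$
We have $|\nabla_iG_\varepsilon|\le\sqrt d/(2n)$, so the martingale on the right has bracket at most $dK^2T/2$. Together with (2.1), this bounds the $L^q$ norm of the right side by $C_dK(T+\sqrt{qT})$. Letting $\varepsilon\to0$ proves the first assertion.

The functional $\mu\mapsto\|d\mu/dx\|_p$, set to $\infty$ when there is no density, equals $\sup\{\mu(f):f\in C_c,\ \|f\|_{d+1}\le1\}$. It is therefore weakly lower semicontinuous. Also $W_1(h_t^{n,\delta_n},\mu^n_t)\le\sqrt d\,\delta_n$. Fatou's lemma gives the assertion for limit points.

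For a solution of (1.2), apply (S). Let $\Phi$ be a bounded functional of $(X,B)$ on $[0,t]$, and $\Xi$ a bounded functional of the increments of $B$ after $t$. The independence properties in (S) give
$$E[\Phi\,\Xi\mid\mathcal G_T]=E[\Phi\mid\mathcal G_t]\,E\Xi .$$
Take copies $(X^i,B^i)$ that are conditionally i.i.d. given $\mathcal G_T$. Multiplying these identities shows that $(Z,B^1,\dots,B^n)$ is a Brownian motion in the joint filtration. So the copies form a system (1.1), and $\mu^n_t\to\mu_t$ a.s. for each $t$. The particle estimate did not use the initial moment bound, and Fatou's lemma applies as before. ∎

## 3. Proofs of Theorems 2 and 3

We use Gaussian smoothing and posterior averages of the coefficients. Hao and Zhang [12] use this device for the law of one kinetic process without common noise. Here we must also control the two Itô corrections, due to the common noise and to the finite number of particles.

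### Heat flow identities

If $w>0$ and $\nu$ solve $\partial_u=\frac12\Delta$, then
$$(\partial_u-\tfrac12\Delta)\frac{|\nu|^2}w=-w\Big|\nabla\frac\nu w\Big|^2,\qquad(\partial_u-\tfrac12\Delta)(w\log w)=-\frac{|\nabla w|^2}{2w}.\tag{3.1}$$
In our applications $|\nu|\le Cw$, and $w$ is a Gaussian convolution of a finite measure with finite second moment. We may then integrate (3.1) over $\mathbb R^d$, using cutoffs and monotone convergence.

Let $(X,c)$ be random, with $E|X|^2<\infty$ and $c$ bounded. Let $\rho_u$ be the density of $X+\sqrt u\xi$, and put $\langle c\rangle(y)=E[c\mid X+\sqrt u\xi=y]$. Define
$$I(u)=\int\frac{|\nabla\rho_u|^2}{\rho_u},\qquad J(u)=\int\rho_u|\nabla\langle c\rangle|^2,\qquad V(u)=\inf_fE|c-f(X+\sqrt u\xi)|^2 .$$
Since $V=E|c|^2-\int\rho_u|\langle c\rangle|^2$, (3.1) gives, for $0<u_0<u_1$,
$$\tfrac12\int_{u_0}^{u_1}I=H(\rho_{u_0})-H(\rho_{u_1}),\qquad\int_{u_0}^{u_1}J=V(u_1)-V(u_0).\tag{3.2}$$

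Apply this for each $(t,\omega)$ to $(X^i_t,c^i_t)$, with $i$ uniformly distributed. Then $\rho_{t,u}=\mu^n_t*\gamma_u$ and $\mathcal V_n(u)=E\int_0^TV_t(u)dt$. The bracket $\langle\cdot\rangle$ averages over $i$ with weights $\alpha_i(y)=\gamma_u(y-X^i_t)/(n\rho_{t,u}(y))$.

### The entropy inequality

**Lemma 7.** *For $0<u\le1+\kappa T$, the process $H(\rho_{t,u})$ is a martingale plus a drift $\int\mathcal L_t(u)dt$, where*
$$E\mathcal L_t(u)\le-\tfrac\kappa4EI_t(u)+C\big(1+EJ_t(u)\big)+\frac Cu\,(nu^{d/2})^{-2/(d+2)}.$$

*Proof.* The entropy is a smooth function of $(u,X^1,\dots,X^n)$. Its gradients in the $X^i$ have norms summing to at most $\int|\nabla\rho|\le Cu^{-1/2}$, so the stochastic integral in Itô's formula is a martingale.

Write $v=\nabla\log\rho$ and $(\operatorname{div}M)_k=\sum_j\partial_jM_{jk}$. Itô's formula and integration by parts give
$$\mathcal L=\int\rho\Big[v\cdot\langle b\rangle-\tfrac12v\cdot\big(\langle a\rangle v+\operatorname{div}\langle a\rangle\big)+\tfrac12\big|\langle\bar\sigma\rangle^\top v+\operatorname{div}\langle\bar\sigma\rangle\big|^2\Big]+R,$$
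$$R=\frac1{2n^2}\sum_i\int\frac{|\sigma^{i\top}\nabla\gamma_u(y-X^i)|^2}{\rho(y)}dy.$$
By Jensen's inequality, $\langle a\rangle-\langle\bar\sigma\rangle\langle\bar\sigma\rangle^\top\ge\kappa I$. Young's inequality then yields $\mathcal L\le-\frac\kappa4I+C(1+J)+R$. Next,
$$R\le\frac{K^2}{2nu}\sum_i\int\alpha_i(y)\frac{|y-X^i|^2}{u}\gamma_u(y-X^i)\,dy.$$
On $\{|y|\le L\}$ use $\sum\alpha_i=1$ and $|z|^2\gamma_u(z)/u\le Cu^{-d/2}$. On the complement use $\alpha_i\le|y|^2/L^2$ and the second moment bound. This gives
$$ER\le\frac Cu\Big(\frac{L^d}{nu^{d/2}}+L^{-2}\Big).$$
Choose $L^{d+2}=nu^{d/2}$. ∎

If the system has modulus $\psi$, then
$$V_t(u)\le C\psi(\sqrt u)^2,\qquad J_t(u)\le C\psi(\sqrt u)^2/u.\tag{3.3}$$
To see this, let $f(y)$ be the value $c^j$ of a particle nearest to $y$, and put $\zeta_i=(y-X^i)/\sqrt u$. Then $|X^i-X^j|\le2\sqrt u|\zeta_i|$, so concavity gives $|c^i-f(y)|\le(1+2|\zeta_i|)\psi(\sqrt u)$. The first bound follows. For the second, $u\nabla\langle c\rangle$ is the covariance of $c$ and $X$ under the weights $\alpha_i$. Hence
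$$|\nabla\langle c\rangle|^2\le u^{-1}\psi(\sqrt u)^2\big\langle(1+2|\zeta|)^4\big\rangle,$$
and the last factor integrates against $\rho$ to $E(1+2|\xi|)^4$.

### Proof of Theorem 2

(a) We have
$$-\tfrac12m_2(\rho_{t,u})-C\le H(\rho_{t,u})\le-\tfrac d2\log(2\pi u).$$
Integrate Lemma 7 over $t\in[0,T]$ and $u\in[\delta^2,4r^2]$, and use (3.2). This bounds $E\int_0^T[H(\rho_{t,\delta^2})-H(\rho_{t,4r^2})]dt$ by the right side of (a).

Relative entropy dominates the squared Hellinger distance. For $\rho=\rho_{t,\delta^2}$ we therefore have
$$\begin{aligned}H(\rho)-H(\rho*\gamma_{r^2})&=E_\xi\,\mathrm{KL}\big(\rho(\cdot-r\xi)\,\|\,\rho*\gamma_{r^2}\big)\\&\ge\inf_{g\in L^2}E_\xi\|\sqrt\rho(\cdot-r\xi)-g\|_2^2=\int(1-e^{-r^2|k|^2})\,|\widehat{\sqrt\rho}(k)|^2dk,\end{aligned}$$
with the unitary Fourier transform. For $|z|\le r$ we have $|e^{ik\cdot z}-1|^2\le5(1-e^{-r^2|k|^2})$. So the last integral is at least $\mathcal O(\rho,r)/5$. Since $\delta^2+r^2\le4r^2$ and entropy decreases in $u$, (a) follows.

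(b) Splitting $z$ into steps of length at most $r$ gives
$$\|\rho(\cdot+z)-\rho\|_1\le2(1+|z|/r)\,\mathcal O(\rho,r)^{1/2}.\tag{3.4}$$
Consequently
$$\|\rho^n_t-\rho_t\|_1\le C\mathcal O(\rho_t^n,r)^{1/2}+\min\{2,\ Cr^{-1}W_1(\rho^n_t,\rho_t)\}+\|\rho_t*\gamma_{r^2}-\rho_t\|_1 .$$
Integrate, let $n\to\infty$, and then let $r\to0$.

(c) Combine (3.3) with (a) and (b), noting that $\mathcal O(\cdot,r)$ is bounded and $L^1$-continuous. ∎

### Proof of Theorem 3(a)

Let the smoothing parameter vary with time: $u(s)=\delta_n^2+\kappa(t-s)/2$ for $s\le t$. By (3.2), this adds $\frac\kappa4I$ to the drift in Lemma 7 and cancels its first term. We may truncate $\psi$ at a constant, since the $c^i$ are bounded. Then (3.3) gives
$$EH(\rho^n_t)\le\tfrac d2\log\tfrac1t+C(1+\Sigma)+C(n\delta_n^d)^{-2/(d+2)}.$$
The functional $\mathrm{KL}(\cdot\|\gamma_1)=H+\frac12m_2+\frac d2\log2\pi$ is nonnegative and weakly lower semicontinuous. Fatou's lemma and the moment bound finish the proof. ∎

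### Proof of Theorem 3(b)

The construction is lacunary, in the spirit of Riesz products. The same threshold occurs for elliptic measure [9].

It suffices to take $d=1$, since we can add independent Brownian coordinates. Let $\Lambda$ be a large integer. For $k\ge1$ put
$$\lambda_k=\Lambda^k,\qquad\varepsilon_k=\tfrac12\min\{1,\psi(1/\lambda_k)\},\qquad I_k=[1-\lambda_k^{-2},\,1-\tfrac12\lambda_k^{-2}].$$
Since $\Sigma=\infty$, we have $A_N:=\sum_{k\le N}\varepsilon_k^2\to\infty$. Let $a(t,x)=1-\varepsilon_k\cos\lambda_kx$ for $t\in I_k$, and $a=1$ at other times. Then $\frac12\le a\le\frac32$, and concavity gives $|a(t,x)-a(t,y)|\le\psi(|x-y|)$.

The equation $dX=\sqrt{a(t,X)}\,dB$, $X_0=0$, has a unique solution on $[0,1)$, and it extends continuously to $t=1$. Take independent copies as particles, so that $\mu_1=\mathrm{Law}(X_1)$.

Let $S_N(x)=\sum_{k\le N}\varepsilon_k\cos\lambda_kx$. Itô's formula for the functions $e^{-\lambda_k^2(1-t)/2}\cos\lambda_kx$ gives
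$$S_N(X_1)\ge M_N+\frac12\sum_{k\le N}\sum_{j\ge1}\varepsilon_j\varepsilon_k\int_{I_j}\lambda_k^2e^{-\lambda_k^2(1-t)/2}\cos(\lambda_jX_t)\cos(\lambda_kX_t)\,dt,$$
where the stochastic integral $M_N$ satisfies
$$EM_N^2\le3\sum_{j,k\le N}\varepsilon_j\varepsilon_k\frac{\lambda_j\lambda_k}{\lambda_j^2+\lambda_k^2}\le CA_N.$$

The terms with $j\ne k$ total at most $\frac14\eta A_N+C$ in absolute value, where $\eta=\sum_{l\in\mathbb Z\setminus\{0\}}\Lambda^{2l}e^{-\Lambda^{2l}/4}$. Note that $\eta\to0$ as $\Lambda\to\infty$.

The term with $j=k$ is at least $\frac14\varepsilon_k^2Y_k$, where $Y_k=\lambda_k^2\int_{I_k}\cos^2(\lambda_kX_t)dt\le\frac12$. Let $t_k=\min I_k$ and $g(t)=E[\cos^2(\lambda_kX_t)|\mathcal F_{t_k}]$. Itô's formula gives $g'\ge\lambda_k^2(\frac12-3g)$ on $I_k$. Hence $E[Y_k|\mathcal F_{t_k}]\ge c_0$ for an absolute constant $c_0>0$. The martingale $\sum_{k\le N}\varepsilon_k^2(Y_k-E[Y_k|\mathcal F_{t_k}])$ has variance at most $A_N$.

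Fix $\Lambda$ with $\eta\le c_0/4$, and let $E_N=\{x:S_N(x)\ge c_0A_N/8\}$. By Chebyshev's inequality, $\mu_1(E_N)\to1$. By orthogonality, $E_N$ has Lebesgue measure at most $C/A_N$ in each interval of length $2\pi$. Along a subsequence with $\sum1/A_N<\infty$, the set $\limsup E_N$ is Lebesgue null and has full $\mu_1$ measure. ∎

## 4. Proof of Theorem 4

Both particle systems have weak solutions, by (K) applied to $(X^1,\dots,X^n,Z)$.

We first check (A1)–(A2) for (P2). The set $\mathcal D_M$ is $W_1$-compact. On it, $W_1$ convergence implies weak $L^1$ convergence, and hence pointwise convergence of $\int k(t,x,y)\rho(y)dy$. So $(\sigma,\bar\sigma)(t,\cdot,\rho)$ is $W_1$-continuous into $L^1_{\rm loc}$, which gives (A2). Convergence in $L^1$ within $\mathcal D_M$ implies $W_1$ convergence, and a.e. convergence along subsequences. This gives (A1).

Write $\delta=\delta_n$. Let $\mathbf E_n$ denote expectation over the system, a uniform time $t$, a uniform index $i$, and $\xi,\xi'$. "In probability" refers to this measure. Put $X=X^i_t$ and $Y=X+\delta\xi$. Given $(t,\omega)$, the variable $Y$ has density $\rho^n_t$. For $f=c:=(a,\bar\sigma)$ and for $f=b$ we shall prove
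$$\mathbf E_n|f^i_t-f(t,Y,\rho^n_t)|\to0.\tag{4.1}$$

**Step 1: uniform integrability.** If $|z-z'|\le\sqrt d\,\delta$, then $\gamma_{\delta^2}(z)\le C\gamma_{2\delta^2}(z')$. So any finite measure $\nu\ge0$ with histogram $h$ satisfies
$$2^{-d/2}\,\nu*\gamma_{\delta^2/2}\le\nu*\gamma_{\delta^2}\le C\,h*\gamma_{2\delta^2}.\tag{4.2}$$
By Theorem 1, $\mathbf E_n\|\rho^n_t\|_p^p$ is bounded. Thus $\rho^n_t\notin\mathcal D_M$ has probability $O(1/M)$, uniformly in $n$. For $\rho\in\mathcal D_M$ and $|g|\le1$,
$$\int|g|\rho\le M^{1/p}\|g\|_{L^1(|x|\le L)}^{1/(d+1)}+M/L^2.$$
It follows that, for uniformly bounded random fields $g_n$,
$$g_n\to0\text{ in }L^1_{\rm loc}\text{ in probability}\quad\Longrightarrow\quad\mathbf E_n\int|g_n|\rho^n_t\to0.\tag{4.3}$$

Call $f$ *regular* if $f(t,\cdot+z_n,\rho^n_t)-f(t,\cdot,\rho^n_t)\to0$ in $L^1_{\rm loc}$ in probability whenever $z_n\to0$. Translations are equicontinuous on compact subsets of $L^1_{\rm loc}$. So $c$ is regular, by (A2) and dominated convergence in $t$.

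**Step 2: (4.1) for $c$ implies (V).** Let $u_n\to0$ with $u_n\ge\delta_n^2$, along any subsequence. Use $c(t,\cdot,\rho^n_t)$ as competitor in the definition of $\mathcal V_n$. Then
$$\mathcal V_n(u_n)\le C\,\mathbf E_n\big|c^i_t-c\big(t,Y+\sqrt{u_n-\delta^2}\,\xi',\rho^n_t\big)\big|.$$
This tends to zero by (4.1), regularity and (4.3), which proves (V).

Theorem 2(b) now applies. Along any convergent subsequence, in a Skorokhod representation, (A1) and Step 1 give
$$(b,c)(t,\cdot,\rho^n_t)\to(b,c)(t,\cdot,\rho_t)\quad\text{in }L^1_{\rm loc}\text{ in probability}.\tag{4.4}$$
In particular, $b$ is then regular too.

**Step 3: (4.1) for (P1).** The left side of (4.1) is at most
$$\mathbf E_n|f(t,X+\delta\xi',\rho^n_t)-f(t,X+\delta\xi,\rho^n_t)|.$$
The midpoint $X+\delta(\xi+\xi')/2$ is independent of $\xi-\xi'$. Its conditional density is at most $2^{d/2}\rho^n_t$. By (4.3), (4.1) holds for every regular $f$. This applies first to $c$ and then, by Step 2, to $b$.

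**Step 4: (4.1) for (P2).** We must compare $\hat f(t,X,\Theta)$ with $\hat f(t,Y,\Theta')$, where
$$\Theta=\Big(\int k(t,X,y)\mu^n_t(dy),\ \mu^n_t,\ \rho^n_t(X)\Big),\qquad\Theta'=\Big(\int k(t,Y,y)\rho^n_t(y)dy,\ \rho^n_t,\ \rho^n_t(Y)\Big).$$
We claim that the distance between $\Theta$ and $\Theta'$ tends to zero in probability.

For the first component, apply (K) to the nondegenerate pairs $(X^i,X^j)$, $i\ne j$. Together with the moment bound and continuity of translations in $L^{2d+1}_{\rm loc}$, it gives
$$E\int_0^T|k(t,X^i_t,X^j_t)-k(t,X^i_t+\delta\xi,X^j_t+\delta\xi')|\,dt\to0$$
uniformly in $i\ne j$. The diagonal contributes $O(1/n)$. For the second component, $W_1(\mu^n_t,\rho^n_t)\le C\delta$.

The third component is needed only for $b$, which we treat after $c$. We may therefore use (V). Let $\tilde\rho=\mu^n_t*\gamma_{\delta^2/2}$ and $e=|\tilde\rho(\cdot+\delta\xi)-\tilde\rho|$. Theorem 2(a), (V) and (3.4) give $\mathbf E_n\|e\|_1\to0$. Also
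$$|\rho^n_t(Y)-\rho^n_t(X)|\le e*\gamma_{\delta^2/2}(X).$$
The particles in cubes where $h^{n,\delta}_t>M$ have total mass at most $M^{-1/d}\|h_t^{n,\delta}\|_p^p$. By (4.2), the remaining part $\nu$ of $\mu^n_t$ satisfies $\int e*\gamma_{\delta^2/2}\,d\nu\le CM\|e\|_1$. Let $n\to\infty$ and then $M\to\infty$. This proves the claim.

The event $\rho_t^n(Y)>M$ has probability at most $M^{-1/d}\mathbf E_n\|\rho_t^n\|_p^p$. So, with probability close to one for large $n$, the relevant components of $\Theta$ and $\Theta'$ lie in a fixed compact set $\mathcal K$.

Apply Lusin's theorem to the map $(t,x)\mapsto\hat f(t,x,\cdot)\in C(\mathcal K)$. It gives a compact set $F\subset[0,T]\times\{|x|\le L\}$, omitting arbitrarily small measure, such that $\hat f$ is uniformly continuous on $F\times\mathcal K$. By (K) for $X^i$ and its translates, and the moment bound, both $(t,X)$ and $(t,Y)$ lie in $F$ with probability close to one, uniformly in $n$. This proves (4.1).

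**Step 5: passage to the limit.** For $\phi\in C_c^\infty$ put
$$A_t(\rho)=\int\rho\,\big(b\cdot\nabla\phi+\tfrac12a:\nabla^2\phi\big),\qquad S_t(\rho)=\int\rho\,\nabla\phi^\top\bar\sigma,$$
with coefficients evaluated at $(t,\cdot,\rho)$. Apply Itô's formula to $\mu^n_t(\phi)$. The idiosyncratic martingale has variance $O(1/n)$. Moving the derivatives of $\phi$ from $X$ to $Y$ costs $O(\delta)$. Hence (4.1) gives
$$\mu^n_t(\phi)-\mu^n_0(\phi)-\int_0^tA_s(\rho^n_s)\,ds-\int_0^tS_s(\rho^n_s)\,dZ_s\to0\quad\text{in }L^2 .$$
This statement depends only on the law of $(\mu^n,Z)$, so it holds in a Skorokhod representation $(\mu^n,Z^n)\to(\mu,Z)$. Independence of the increments of $Z$ from the joint past passes to the limit.

By Theorem 2(b), (4.3) and (4.4), the bounded integrands converge in $L^2(dt\otimes P)$ to $A_s(\rho_s)$ and $S_s(\rho_s)$. The stochastic integrals also converge. Indeed, replace the integrands by their averages over $[s-\varepsilon,s]$, integrate by parts to let $n\to\infty$, and remove $\varepsilon$ by Itô's isometry.

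Thus $\mu$ solves (1.2), and (S) gives a weak solution of (1.3). ∎

## 5. Proof of Theorem 5

On $\mathcal D_M$ we have $d_\beta(\rho,\rho')\le C_M\|\rho-\rho'\|_1^{1/2}$. So (L) implies (A1), and it implies (A2) by the Arzelà–Ascoli theorem. Existence follows from Theorem 4.

Let $\mu,\tilde\mu$ be two solutions with the same filtration, noise and initial value. For $f\in\{b,a,\bar\sigma\}$ write $f=f(t,\cdot,\rho_t)$ and $\tilde f=f(t,\cdot,\tilde\rho_t)$. We usually omit $t$, and we abbreviate $d_\beta=d_\beta(\mu_t,\tilde\mu_t)$.

We estimate $\mu-\tilde\mu$ in a norm of negative order whose weight is built from the two solutions. This choice of weight is what permits singular initial laws.

**Step 1: the functional.** Let $\ell$ be the probability density proportional to $(1+|z|^2)^{-(d+3)/2}$. It has finite second moment and satisfies, for $u\le1$,
$$|\nabla\ell|+|\nabla^2\ell|\le C\ell,\qquad\ell*\ell\le C\ell,\qquad\ell\le C\,\ell*\gamma_u.$$
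Put $g_u=\gamma_u+\ell*\gamma_u$, $\nu=\mu-\tilde\mu$ and $\lambda=\mu+\tilde\mu$. Define
$$\nu_u=\nu*\gamma_u,\qquad w_u=\lambda*g_u,\qquad\theta=\nu_u/w_u\in[-1,1],$$
$$D(u)=\int\frac{\nu_u^2}{w_u},\qquad N(u)=\int w_u|\nabla\theta|^2 .$$
For a.e. $(t,\omega)$ both measures have densities, and the same formula defines $D(0)\le2$, with $w_0=\lambda+\lambda*\ell$. The function $\nu^2/w$ is Lipschitz on the cone $|\nu|\le w$, so $D(u)\to D(0)$ as $u\to0$. By (3.1),
$$D(0)-D(u)=\int_0^uN.\tag{5.1}$$

We need three bounds:
$$\|\nu\|_1^2\le4D(0),\qquad\int\frac{\nu^2}{1+\lambda}\le CD(0),\qquad\int\frac{(|\nu|*g_u)^2}{w_u}\le CD(0).\tag{5.2}$$
The first follows from $\int w_0=4$, and the second from $w_0\le C(1+\lambda)$. For the third, Cauchy–Schwarz gives
$$(|\nu|*g_u)^2\le\big((\nu^2/w_0)*g_u\big)\,(w_0*g_u),$$
and $w_0*g_u\le Cw_u$ because $\ell*\ell\le C\ell$.

The heavy tail of $g_u$ also gives, for $u\le1$,
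$$(1\wedge|z|^\beta)\big(|\nabla\gamma_u(z)|+|\nabla g_u(z)|\big)\le Cu^{\beta/4-1/2}g_u(z).\tag{5.3}$$
Indeed, for $|z|\le u^{1/2-\beta/8}$ we have $|z|^\beta|\nabla\gamma_u|=|z|^{1+\beta}\gamma_u/u\le u^{\beta/4-1/2}\gamma_u$. For larger $|z|$,
$$|\nabla\gamma_u|\le Cu^{-1-d/2}e^{-u^{-\beta/4}/4}\,|z|e^{-|z|^2/4}\le C\ell\le Cg_u.$$
Finally, $|\nabla(\ell*\gamma_u)|\le Cg_u$.

**Step 2: Itô's formula.** Put
$$f^-=(f\mu-\tilde f\tilde\mu)*\gamma_u,\qquad f^+=(f\mu+\tilde f\tilde\mu)*g_u,\qquad\mathcal Tf=\operatorname{div}f^--\theta\operatorname{div}f^+ .$$
Equation (1.2) extends to $C_b^2$ test functions. Hence
$$d\nu_u=(\tfrac12\nabla^2:a^--\operatorname{div}b^-)\,dt-\operatorname{div}\bar\sigma^-\cdot dZ,$$
and $w_u$ satisfies the same equation with $+$ in place of $-$ in the superscripts.

Apply Itô's formula to $\nu_u^2/w_u$ at each point $y$. The first two derivatives of $\gamma_u$ and $g_u$ are bounded by $C_ug_u$, so every term is bounded by $C_uw_u(y)$. We may therefore integrate in $y$ and integrate by parts. The drift of $D(u)$ is
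$$\mathcal A(u)=\int\Big[-\nabla\theta\cdot\mathcal Ta+\frac{|\mathcal T\bar\sigma|^2}{w_u}+2\nabla\theta\cdot(b^--\theta b^+)\Big].$$
Its $dZ$ integrand is bounded by $C(\|\nabla\gamma_u\|_1+\|\nabla g_u\|_1)\le Cu^{-1/2}$.

For $f\in\{a,\bar\sigma\}$ write $\mathcal Tf=w_u\,f(y)^\top\nabla\theta+\mathcal Rf$. Since $a-\bar\sigma\bar\sigma^\top\ge\kappa I$, Young's inequality gives
$$-C(N+\mathrm{Err})\le\mathcal A\le-\tfrac\kappa2N+C\,\mathrm{Err},\qquad\mathrm{Err}(u)=\int\frac{|\mathcal Ra|^2+|\mathcal R\bar\sigma|^2+|b^--\theta b^+|^2}{w_u}.\tag{5.4}$$

**Step 3: the errors.** Let $e=\tilde f-f$, so that $\|e\|_\infty\le Cd_\beta$. Using $w_u\nabla\theta=\nabla\nu_u-\theta\nabla w_u$, we get $\mathcal Rf=\mathcal R'+\mathcal R''$, where
$$\mathcal R'(y)=\int\big(f(x)-f(y)\big)^\top\big[\nabla\gamma_u(y-x)\,\nu(dx)-\theta(y)\nabla g_u(y-x)\,\lambda(dx)\big],$$
$$\mathcal R''=-(1+\theta)\operatorname{div}\big((e\tilde\mu)*\gamma_u\big)-\theta\operatorname{div}\big((e\tilde\mu)*\ell*\gamma_u\big).$$

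We have $|f(x)-f(y)|\le C(1\wedge|x-y|^\beta)$ and $|\theta|w_u\le|\nu|*g_u$. So (5.3) gives $|\mathcal R'|\le Cu^{\beta/4-1/2}\,|\nu|*g_u$. By (5.2),
$$\int|\mathcal R'|^2/w_u\le Cu^{\beta/2-1}D(0).$$

The last term of $\mathcal R''$ is at most $Cd_\beta w_u$. For the first term, use the notation of Section 3 with $X\sim\tilde\mu$ and $c=e(X)$. Then $(e\tilde\mu)*\gamma_u=\rho_u\langle c\rangle$ and $\rho_u\le w_u$. Hence
$$\int|\mathcal R''|^2/w_u\le C\big(J(u)+d_\beta^2I(u)+d_\beta^2\big).$$
By (3.2) and $H(\tilde\rho*\gamma_u)\le H(\tilde\rho)$,
$$\int_0^1\!\!\int\frac{|\mathcal R''|^2}{w_u}\,dy\,du\le C\,\Gamma\,d_\beta^2,\qquad\Gamma:=1+H(\tilde\rho)-H(\tilde\rho*\gamma_1)\ge1 .$$

For the drift, $|b^--\theta b^+|\le2K|\nu|*g_u+(|b-\tilde b|\tilde\mu)*\gamma_u$. Cauchy–Schwarz, (L) and (5.2) give
$$\int\frac{|b^--\theta b^+|^2}{w_u}\le CD(0)+C\int|b-\tilde b|^2d\tilde\mu\le C\big(D(0)+d_\beta^2\big).$$
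Altogether, for $u_1\le1$,
$$\int_0^{u_1}\mathrm{Err}(u)\,du\le Cu_1^{\beta/2}D(0)+C\,\Gamma\,d_\beta^2.\tag{5.5}$$

**Step 4: Gronwall's argument.** Let $\mathsf m_t=1+m_2(\lambda_t)$. By (S), $\sup_t\mathsf m_t<\infty$ a.s. Jensen's inequality gives $H(\tilde\rho)\le d\log\|\tilde\rho\|_p^p$, and therefore
$$\Gamma\le C\mathsf m+d\log^+\|\tilde\rho\|_p^p.$$
By Theorem 1, every power of $\Gamma$ is a.s. integrable on $[0,T]$.

Set $\mathcal E=\int_0^{u_1}D(u)\,du$. By (5.1), (5.4), (5.5) and the stochastic Fubini theorem, $\mathcal E$ is an Itô process with drift $\int_0^{u_1}\mathcal A(u)du$. Since $D$ is nonincreasing, $D(u)\le\mathcal E/u$ for $u\le u_1$. Fix a small deterministic $u_1$, so that the first term of (5.5) is absorbed. Then
$$\int_0^{u_1}\mathcal A\,du\le-\tfrac\kappa4D(0)+C\mathcal E+C\,\Gamma\,d_\beta^2.\tag{5.6}$$

Let $\phi$ be a test function in the definition of $d_\beta$, with $\phi(0)=0$. Then $|\phi(y)|\le1+2|y|$ and $|\phi-\phi*\gamma_u|\le Cu^{\beta/2}$. So
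$$|\nu(\phi)|\le Cu^{\beta/2}\|\nu\|_1+\int(1+2|y|)\,|\nu_u|.$$
By Cauchy–Schwarz and (5.2),
$$d_\beta^2\le Cu^\beta D(0)+C\mathsf m\,\mathcal E/u\qquad(0<u\le u_1).$$
This holds for each $(t,\omega)$ separately, so we may choose $u=\varepsilon\,\Gamma^{-1/\beta}$ with a small constant $\varepsilon\le u_1$. By (5.6), the drift of $\mathcal E$ is then at most $Q_t\mathcal E_t$, where $Q=C\mathsf m\,\Gamma^{1+1/\beta}$ and $\int_0^TQ_t\,dt<\infty$ a.s.

Thus $\exp(-\int_0^tQ)\,\mathcal E_t$ is a nonnegative local supermartingale starting at zero. It vanishes identically. Gaussian convolution is injective and both flows are continuous, so $\mu=\tilde\mu$.

**Step 5: convergence.** We use the Yamada–Watanabe argument; see [14]. Couple any two solutions so that they are conditionally independent given $Z$. Then $Z$ remains a Brownian motion in the joint filtration, so the solutions coincide. Hence every solution equals $\Psi(Z)$ for one adapted measurable map $\Psi$.

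By Theorems 4 and 2(b), the whole sequence $(\mu^n,\rho^n,Z)$ converges in law to $(\Psi(Z),\rho,Z)$. Here the densities are elements of $L^1([0,T]\times\mathbb R^d)$, and $\rho$ is the density of $\Psi(Z)$.

On the $n$-th probability space, adjoin $\Psi(Z)$ and its density to $(\mu^n,\rho^n,Z)$. The enlarged sequence is tight. In any limit, both flows are the same function of $Z$, and so are both densities. Their distance therefore tends to zero in probability. ∎

## References

1. V. Bally, L. Caramellino, *Convergence and regularity of probability laws by using an interpolation method*, Ann. Probab. 45 (2017).
2. F. Bugini, P. K. Friz, W. Stannat, *Nonlinear rough Fokker–Planck equations*, arXiv:2507.17469.
3. P.-E. Chaudru de Raynal, *Strong well-posedness of McKean–Vlasov stochastic differential equation with Hölder drift*, arXiv:1512.08096.
4. P.-E. Chaudru de Raynal, N. Frikha, *Well-posedness for some non-linear diffusion processes and related PDE on the Wasserstein space*, arXiv:1811.06904.
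5. M. Coghi, B. Gess, *Stochastic nonlinear Fokker–Planck equations*, arXiv:1904.07894.
6. R. A. Crowell, *Emergence of regularity for limit points of McKean–Vlasov particle systems*, arXiv:2409.03459.
7. R. A. Crowell, *Existence for low-regularity McKean–Vlasov dynamics via emergence of regularity*, arXiv:2508.21250.
8. L. Devroye, *The equivalence of weak, strong and complete convergence in $L_1$ for kernel density estimates*, Ann. Statist. 11 (1983).
9. E. Fabes, D. Jerison, C. Kenig, *Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure*, Ann. of Math. 119 (1984).
10. E. Fabes, C. Kenig, *Examples of singular parabolic measures and singular transition probability densities*, Duke Math. J. 48 (1981).
11. W. Hammersley, D. Šiška, Ł. Szpruch, *Weak existence and uniqueness for McKean–Vlasov SDEs with common noise*, arXiv:1908.00955.
12. Z. Hao, X. Zhang, *Harnack estimates for nondivergence kinetic equations*, arXiv:2609.15534.
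13. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
14. T. G. Kurtz, *Weak and strong solutions of general stochastic models*, Electron. Commun. Probab. 19 (2014).
15. T. G. Kurtz, J. Xiong, *Particle representations for a class of nonlinear SPDEs*, Stochastic Process. Appl. 83 (1999).
16. D. Lacker, M. Shkolnikov, J. Zhang, *Superposition and mimicking theorems for conditional McKean–Vlasov equations*, arXiv:2004.00099.
17. N. Nadirashvili, *Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators*, Ann. Scuola Norm. Sup. Pisa 24 (1997).
18. K. Oelschläger, *A law of large numbers for moderately interacting diffusion processes*, Z. Wahrsch. Verw. Gebiete 69 (1985).
19. C. Olivera, A. B. de Souza, *Pathwise quantitative particle approximation of nonlinear stochastic Fokker–Planck equations via relative entropy*, arXiv:2506.06777.
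20. D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
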